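# A short self-contained proof of Baumgärtel–Lledó duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumgärtel and Lledó extended Doplicher–Roberts duality to C\*-algebras with nontrivial centre. We give a short proof of their theorem that quotes no duality theorem. The fibre functor is read off from the GNS representation of an extremal invariant state. A single Hilbert module construction then gives the field algebra, the group and uniqueness. We also show that two clauses of the printed statement must be amended when the centre is nontrivial.

## 1. Introduction

### Previous proofs

The theorem is [BL04, Theorem 4.14], with an earlier version in [BL01]. Its proof builds in turn a bimodule, a product, an involution, a C\*-norm and a group. The main steps are imported from [B97, BL97] and from Doplicher–Roberts theory [DR89a, DR89b].

The simplest route I know in the literature combines two substantial results.

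1. **The Doplicher–Roberts theorem.** The simplified proof is Müger's [M06], after Deligne [D90] and Bichon [Bi98]. It constructs an absorbing commutative monoid in an ind-category, divides by a maximal ideal, makes the resulting functor \*-preserving, and applies Tannaka's theorem. See [P26] for a recent survey of the operator-algebraic approach.
2. **A crossed product by the dual of the group.** This goes back to Roberts [R76]. In Neshveyev's general form [N14], one defines a product and an involution by decomposing into irreducibles, verifies the algebra axioms, and completes.

### What is new

The proof below replaces both results, and is complete as written.

* The fibre functor comes from the Krein–Milman theorem and one GNS isometry (§3). No ind-category, monoid object or invariant theory is needed, and the functor is automatically \*-preserving.
* The fields are defined as operators, namely the components of one unitary (§4). There is no associativity, involution or norm to check.
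* Applying that construction twice gives Tannaka's theorem and uniqueness (§5).

We use only textbook facts on C\*-algebras, Hilbert modules and compact groups, and the formal identities for the categorical trace stated in §2. The use of extremal states is modelled on the quantum de Finetti theorems [S69, HM76]. Comparing two systems of fields by a character of a commutative algebra is an idea from [DR89a, D90, M06].

### Definitions

Let $A$ be a unital C\*-algebra with centre $Z$. Let $\mathcal T$ be a set of unital \*-endomorphisms of $A$ that contains the identity $\iota$ and is closed under composition. It is a tensor C\*-category with arrows
$$(\rho,\sigma)=\{T\in A: T\rho(a)=\sigma(a)T\text{ for all }a\in A\}$$
and tensor product $S\times T=S\rho(T)$ for $S\in(\rho,\rho')$. Thus $T\times1=T$ and $1_\rho\times T=\rho(T)$. Products of subspaces always mean linear spans.

A *DR-category* $\mathcal C$ is a tensor C\*-subcategory with the same objects and with $\mathcal C(\iota,\iota)=\mathbb C1$. It is closed under direct sums and subobjects, and has the following structure.

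* A *symmetry*: unitaries $\varepsilon(\rho,\sigma)\in\mathcal C(\rho\sigma,\sigma\rho)$, natural for arrows of $\mathcal C$, with $\varepsilon(\sigma,\rho)=\varepsilon(\rho,\sigma)^*$ and $\varepsilon(\rho\sigma,\tau)=\varepsilon(\rho,\tau)\rho(\varepsilon(\sigma,\tau))$.
* *Conjugates*: for each $\rho$ there are $\bar\rho$ and $R\in\mathcal C(\iota,\bar\rho\rho)$ such that $\bar R=\varepsilon(\bar\rho,\rho)R$ satisfies $\bar R^*\rho(R)=1=R^*\bar\rho(\bar R)$.

It is *admissible* if $(\rho,\sigma)=\mathcal C(\rho,\sigma)\rho(Z)$ for all $\rho,\sigma$.

A *Hilbert space in* a unital C\*-algebra is a finite-dimensional subspace on which $\psi^*\varphi=\langle\psi,\varphi\rangle1$. It has *support* 1 if $\sum\psi_i\psi_i^*=1$ for an orthonormal basis. It then *implements* the endomorphism $\rho(x)=\sum\psi_ix\psi_i^*$, which is characterized by $\psi x=\rho(x)\psi$.

A *Hilbert extension* $(F,G)$ of $A$ is a C\*-algebra $F$ with a compact automorphism group $G$ such that $F^G=A$ and every irreducible representation of $G$ is carried by an invariant Hilbert space of support 1. The endomorphisms of $A$ implemented by invariant Hilbert spaces of support 1 are called *canonical*. The extension is *minimal* if $A'\cap F=Z$. An *isomorphism* of extensions fixes $A$ pointwise and carries one group onto the other.

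We say that $(F,G)$ *realizes* $\mathcal C$ if there are invariant Hilbert spaces $H_\rho\subset F$ of support 1, for $\rho\in\mathcal T$, which include a carrier of each irreducible representation and satisfy
$$
\begin{gathered}
H_\rho\text{ implements }\rho,\qquad H_\rho H_\sigma=H_{\rho\sigma},\qquad \mathcal C(\rho,\sigma)=(H_\sigma H_\rho^*)^G,\\
\varepsilon(\rho,\sigma)\psi\varphi=\varphi\psi\qquad(\psi\in H_\rho,\ \varphi\in H_\sigma).
\end{gathered}\tag{1}
$$
These are the properties of the extension assigned to $\mathcal C$ in [BL04, §4.1]. The first two are *regularity*.

**Theorem.** *Let $\mathcal C$ and $\mathcal C'$ be admissible DR-subcategories of $\mathcal T$.*

**(a)** *There is a Hilbert extension $(F,G)$ realizing $\mathcal C$, unique up to isomorphism, and it is minimal. The functor $\rho\mapsto H_\rho$ is a symmetric tensor equivalence $\mathcal C\simeq\operatorname{Rep}G$, so $G$ is the Doplicher–Roberts group of $\mathcal C$. The canonical endomorphisms are exactly the $\operatorname{Ad}u\circ\rho$ with $\rho\in\mathcal T$ and $u\in A$ unitary. Hence the inclusion of $\mathcal T$ in the category of all canonical endomorphisms is an equivalence.*

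**(b)** *The extensions realizing $\mathcal C$ and $\mathcal C'$ are isomorphic if and only if there are unitaries $V_\rho\in(\rho,\rho)$ with*
$$
\begin{gathered}
\mathcal C'(\rho,\sigma)=V_\sigma\,\mathcal C(\rho,\sigma)V_\rho^*,\qquad
\varepsilon'(\rho,\sigma)=(V_\sigma\times V_\rho)\,\varepsilon(\rho,\sigma)\,(V_\rho\times V_\sigma)^*,\\
V_{\rho\sigma}^*(V_\rho\times V_\sigma)\in\mathcal C(\rho\sigma,\rho\sigma).
\end{gathered}\tag{2}
$$
*If every $\rho\in\mathcal T$ fixes $Z$ pointwise, one can arrange $V_{\rho\sigma}=V_\rho\times V_\sigma$.*

Here $\operatorname{Rep}G$ consists of the nonzero finite-dimensional unitary representations.

### Comparison with the printed statement

The statement in [BL04] differs in two clauses. It identifies $\mathcal T$ with *all* canonical endomorphisms, and so asserts regularity on all of them. It also always requires $V_{\rho\sigma}=V_\rho\times V_\sigma$. (Its further formula $R'_\rho:=V_{\bar\rho\rho}R_\rho$ only selects conjugates in $\mathcal C'$, and the extension does not depend on that choice.)

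If $\mathcal T$ is closed under $\rho\mapsto\operatorname{Ad}u\circ\rho$, as postulated in [BL01, P.1.2], our theorem gives the printed statement exactly. By (a), $\mathcal T$ then consists of all canonical endomorphisms. By Proposition 4 below this forces $Z=\mathbb C1$, so the last sentence of (b) applies.

A nontrivial centre therefore requires a general $\mathcal T$, which we allow. For general $\mathcal T$ both printed clauses are false, as §7 shows, and the theorem above is the corrected statement.

## 2. Traces

Admissibility is not used in §§2–5. In these sections "arrow" means arrow of $\mathcal C$.

The material of this section is standard [DHR71, DR89b]. Put $\Phi_\rho(a)=R^*\bar\rho(a)R$. This map is positive, and $\Phi_\rho(\rho(a)b\rho(c))=a\Phi_\rho(b)c$. It is faithful because $a=\bar R^*\rho(\bar\rho(a)R)$.

On $\mathcal C(\rho,\rho)$ it is scalar-valued and is the categorical trace $\operatorname{tr}$. As in any symmetric monoidal category with duals [KL80; M06, Appendix A], the trace is independent of the choice of conjugate, and
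$$\operatorname{tr}(ST)=\operatorname{tr}(TS),\qquad \operatorname{tr}(Y)=\operatorname{tr}(\Phi_\rho(Y))\quad\text{for }Y\in\mathcal C(\rho\sigma,\rho\sigma).$$
So $d(\rho)=\operatorname{tr}(1_\rho)>0$ is additive and multiplicative. Naturality gives $\varepsilon(\bar\rho,\rho)\bar\rho(\varepsilon(\rho,\rho))R=\rho(R)$, whence $\Phi_\rho(\varepsilon(\rho,\rho))=\bar R^*\rho(R)=1$.

The symmetry gives a representation $\varepsilon_\rho$ of $S_n$ in $\mathcal C(\rho^n,\rho^n)$, with $(k,k+1)\mapsto\rho^{k-1}(\varepsilon(\rho,\rho))$. We call its values *permutations*. Let $P_n^\pm=P_n^\pm(\rho)$ be the symmetrizing and antisymmetrizing projections. Splitting $S_{n+1}$ into its two $S_n$-double cosets gives
$$(n+1)P^\pm_{n+1}=\rho(P_n^\pm)\,(1\pm n\,\varepsilon(\rho,\rho))\,\rho(P_n^\pm).$$
With $d=d(\rho)$, it follows that
$$\Phi_\rho(P_{n+1}^\pm)=\frac{d\pm n}{n+1}\,P_n^\pm.\tag{3}$$
Thus $\operatorname{tr}P_n^+>0$ and $\operatorname{tr}P_n^-=\binom dn$. The latter is nonnegative for all $n$, so $d$ is an integer. Moreover $\operatorname{tr}P_d^-=1$ and $P_{d+1}^-=0$.

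## 3. A fibre functor from an extremal state

A *fibre functor* is a linear \*-functor $\rho\mapsto H_\rho$ from $\mathcal C$ to finite-dimensional Hilbert spaces, with $H_\iota=\mathbb C$, together with an associative unital product $\psi\otimes\varphi\mapsto\psi\varphi$. The product must be a unitary $H_\rho\otimes H_\sigma\to H_{\rho\sigma}$ and satisfy
$$(S\times T)(\psi\varphi)=(S\psi)(T\varphi),\qquad\varepsilon(\rho,\sigma)(\psi\varphi)=\varphi\psi.\tag{4}$$
An *isomorphism* of fibre functors is a family of unitaries $H_\rho\to H'_\rho$ that respects arrows and products.

**Proposition 1.** *A fibre functor exists.*

*Proof.* Fix an object $\sigma$ and put $d=d(\sigma)$. Let $\theta$ be a direct sum of $d$ copies of $\sigma$, with isometries $v_1,\dots,v_d\in\mathcal C(\sigma,\theta)$. Put
$$U=v_1\times\dots\times v_d,\qquad Q=UP_d^-(\sigma)U^*,\qquad P_n=P_n^+(\theta).$$
Let $\mathcal S$ be the weak\*-compact convex set of states $\omega$ of $A$ with $\omega\circ\theta=\omega$ and $\omega(\varepsilon(\theta,\theta))=1$. We shall use the naturality relation
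$$\theta(T)=\varepsilon(\theta^n,\theta)\,T\,\varepsilon(\theta,\theta^m),\qquad T\in\mathcal C(\theta^m,\theta^n),\tag{5}$$
whose outer factors are permutations.

**Step 1. Some extreme point $\omega$ of $\mathcal S$ has $\omega(Q)>0$.**

The algebras $\mathcal C(\theta^n,\theta^n)\subset A$ increase with $n$. On them define states
$$\omega_n(T)=\operatorname{tr}(P_nT)/\operatorname{tr}(P_n).$$
The value is unchanged when $T$ is multiplied on either side by a permutation. Hence $\omega_{n+1}(T)=\omega_{n+1}(\theta(T))=\omega_n(T)$, by (5) and (3). So the $\omega_n$ define a $\theta$-invariant state on the union.

Extend it to a state $f$ of $A$, and take a weak\* cluster point of $\frac1N\sum_{k<N}f\circ\theta^k$. This is an element of $\mathcal S$ that extends every $\omega_n$.

Since $v_i^*v_j=\delta_{ij}$, naturality gives $U^*\varepsilon_\theta(p)U=0$ for $1\ne p\in S_d$. Thus $U^*P_dU=1/d!$, and $\operatorname{tr}(P_dQ)=1/d!$. Our element of $\mathcal S$ is therefore strictly positive on $Q$. By Krein–Milman, so is some extreme point $\omega$.

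**Step 2. The isometry.**

Work in the GNS representation of $\omega$, with cyclic vector $\Omega$, and write $a$ for the image of $a\in A$. Define an isometry $W$ by
$$Wa\Omega=\theta(a)\Omega.$$
Then $W\Omega=\Omega$ and $Wa=\theta(a)W$. The unitary $\varepsilon(\theta,\theta)$ fixes $\Omega$. Applying powers of $W$ shows that all permutations fix $\Omega$. Those from $S_n$ commute with $\theta^n(A)$, so
$$\varepsilon_\theta(p)W^n=W^n\qquad(p\in S_n).\tag{6}$$

We claim that *$W^{*n}TW^m$ is a scalar for every $T\in\mathcal C(\theta^m,\theta^n)$.* This operator $c$ commutes with $A$. By (5) and (6),
$$W^*cW=W^{*(n+1)}\theta(T)W^{m+1}=c.$$
The operators $c$ with these two properties form a unital self-adjoint space. It therefore suffices to show that those with $0\le c\le1$ are scalars.

For such $c$, put $\omega_c(a)=\langle\Omega,ca\Omega\rangle$. This functional is positive and $\theta$-invariant, and $\omega_c(\varepsilon(\theta,\theta))=\omega_c(1)$. The same holds for $\omega_{1-c}$. Since $\omega=\omega_c+\omega_{1-c}$ is extreme in $\mathcal S$, we have $\omega_c=t\omega$ for some $t$. As $\Omega$ is cyclic, $c=t1$.

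**Step 3. The Hilbert spaces.**

For each object $\rho$ put
$$L_\rho=\operatorname{span}\{TW^n:\ n\ge0,\ T\in\mathcal C(\theta^n,\rho)\}.$$
By Step 2, $\psi^*\varphi$ is a scalar inner product on $L_\rho$. Arrows act by left multiplication, and $\psi a=\rho(a)\psi$ for $\psi\in L_\rho$. Since
$$(SW^m)(TW^n)=(S\times T)W^{m+n},$$
operator multiplication gives isometries $L_\rho\otimes L_\tau\to L_{\rho\tau}$. They satisfy (4). The first identity follows from $\psi a=\rho(a)\psi$, and the second from naturality and (6).

Consequently $P_k^-(\rho)\psi_1\cdots\psi_k$ is the antisymmetrization of $\psi_1\otimes\dots\otimes\psi_k$. It is nonzero exactly when the $\psi_i$ are linearly independent. As $P^-_{d(\rho)+1}(\rho)=0$, we get
$$\dim L_\rho\le d(\rho).$$
In particular $L_\iota=\mathbb C1$. Equality holds for $\rho=\sigma$, because the vectors $\psi_i=v_i^*W\in L_\sigma$ satisfy
$$\|P_d^-(\sigma)\psi_1\cdots\psi_d\|^2=\|P_d^-(\sigma)U^*W^d\Omega\|^2=\omega(Q)>0.$$
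Both $\dim L_\rho$ and $d(\rho)$ are additive, so equality also holds for every direct summand of $\sigma$.

**Step 4. All objects at once.**

For each nonempty finite set $J$ of objects, apply Steps 1–3 to their direct sum. This gives spaces $L^J_\rho$. Choose an ultrafilter containing all the sets $\{J:\rho\in J\}$, and let $H_\rho$ be the Hilbert space ultraproduct of the $L_\rho^J$.

The action of arrows, the isometric products and (4) pass to the ultraproduct. Now $\dim H_\rho=d(\rho)$ for every $\rho$. Since $d$ is multiplicative, the products are unitary. ∎

## 4. The field algebra

Let $H$ be any fibre functor. Identify $t\in\mathcal C(\iota,\rho)$ with the vector $t1\in H_\rho$.

Given an orthonormal basis $(\xi_i)$ of $H_\tau$, write $R=\sum\bar\xi_i\xi_i$ with $\bar\xi_i\in H_{\bar\tau}$. Then $\bar R=\sum\xi_i\bar\xi_i$. The conjugate equation $(1\times R^*)(\bar R\times1)=1$ says that
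$$R^*(\bar\xi_i\xi_j)=\langle\bar\xi_j,\bar\xi_i\rangle=\delta_{ij}.\tag{7}$$
Hence $\operatorname{tr}$ is the ordinary trace on $H_\tau$. So arrows act faithfully, and we regard $\mathcal C(\sigma,\rho)$ as a subspace of both $A$ and $B(H_\sigma,H_\rho)$.

Let $E:B(H_\sigma,H_\rho)\to\mathcal C(\sigma,\rho)$ be the orthogonal projection for the Hilbert–Schmidt inner product. Applied entrywise on $B(H_{\rho_1}\oplus\dots\oplus H_{\rho_n})$, it is the trace-preserving conditional expectation onto the \*-algebra of matrices of arrows. So it is positive, and $E(SxT)=SE(x)T$ for arrows $S,T$. Also, as elements of $A$,
$$E(x\otimes1_{H_\tau})=E(x).\tag{8}$$
This is clear if $x$ is an arrow. If $x$ is orthogonal to the arrows, both sides vanish. Indeed, the partial trace over $H_\tau$ of an arrow $T$ is the arrow $(1\times\bar R^*)(T\times1)(1\times\bar R)$.

**Proposition 2.** *There is a C\*-algebra $F(A,H)\supset A$, generated by $A$ and copies of the $H_\rho$, with the following properties.*

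1. *Each $H_\rho$ is a Hilbert space of support 1 implementing $\rho$. Products of vectors and the action of arrows are given by multiplication in $F(A,H)$.*
2. *There is a conditional expectation $m$ onto $A$ whose restriction to $H_\rho$ is the orthogonal projection onto $\mathcal C(\iota,\rho)$.*
3. *Every isomorphism $H\to H'$ extends to an isomorphism $F(A,H)\to F(A,H')$ fixing $A$.*

*Proof.* Consider the right $A$-module $\bigoplus_\rho\overline{H_\rho}\otimes A$. Write its elementary tensors as $[\psi,a]$, to be thought of as $\psi^*a$. Put
$$\langle[\psi,a],[\varphi,b]\rangle=a^*E(\psi\varphi^*)\,b,$$
where $\psi\varphi^*$ is the rank-one operator. This form is positive because $E$ is. Let $X$ be the Hilbert $A$-module obtained by dividing out null vectors and completing. In $X$ we have $[T\psi,a]=[\psi,T^*a]$ for arrows $T$.

For $c\in A$, $\xi\in H_\tau$ and $\psi\in H_\rho$, define
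$$c\,[\psi,a]=[\psi,\rho(c)a],\qquad \ell_\xi[\psi,a]=[\psi\xi,a].$$
The values of $E$ are intertwiners, so unitaries of $A$ act unitarily. We thus get a \*-representation of $A$ on $X$. It is faithful, since $e=[1,1]$ satisfies $\langle e,ce\rangle=c$.

Let $\xi_1,\dots,\xi_n$ be an orthonormal basis of $H_\tau$. By (8), the map
$$X\to X^n,\qquad x\mapsto(\ell_{\xi_1}x,\dots,\ell_{\xi_n}x)$$
is well defined and preserves inner products. It is onto, because (7) gives
$$\ell_{\xi_j}[\psi\bar\xi_i,\rho(R)a]=[(1\times R^*)(\psi\bar\xi_i\xi_j),a]=\delta_{ij}[\psi,a].$$
So it is unitary. In other words, the $\ell_{\xi_i}$ are adjointable, and
$$\ell_{\xi_i}\ell_{\xi_j}^*=\delta_{ij},\qquad\sum_i\ell_{\xi_i}^*\ell_{\xi_i}=1.$$
The definitions give directly
$$\ell_1=1,\qquad\ell_{\xi\eta}=\ell_\eta\ell_\xi,\qquad \ell_{T\xi}=\ell_\xi T^*,\qquad c\,\ell_\xi=\ell_\xi\,\tau(c).$$

Identify $\xi$ with $\ell_\xi^*$, and let $F(A,H)$ be the C\*-algebra generated by these operators and $A$. This proves 1. For 2, take $m(x)=\langle e,xe\rangle$. For 3, an isomorphism $u$ is implemented by the unitary $[\psi,a]\mapsto[u\psi,a]$. ∎

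## 5. The group

Let $G=\operatorname{Aut}H$. It is a closed subgroup of $\prod_\rho U(H_\rho)$, hence compact.

**Proposition 3.**

1. *Any two fibre functors are isomorphic.*
2. *The functor $H$ is an equivalence $\mathcal C\simeq\operatorname{Rep}G$.*
3. *A closed subgroup of $G$ with the same fixed vectors as $G$ in every $H_\rho$ equals $G$.*

*Proof.* **1.** Let $H'$ be a second fibre functor, and put $B=F(A,H')$. Extend each $\rho$ to the endomorphism of $B$ implemented by $H'_\rho$. These extensions compose as before, and arrows intertwine them because $\mathcal C(\rho,\sigma)\subset H'_\sigma H_\rho'^*$. So $\mathcal C$ is a DR-category of endomorphisms of $B$, and we can form $D=F(B,H)$.

For $\psi'\in H'_\rho$ and $\psi\in H_\rho$, the element $c=\psi'^*\psi$ is central in $D$. It commutes with $B$, since both spaces implement $\rho$ on $B$. By (4), $\tau(\psi')=\varepsilon(\rho,\tau)\psi'$. Thus for $\varphi\in H_\tau$,
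$$\varphi\,\psi'^*\psi=\psi'^*\varepsilon(\tau,\rho)\varphi\psi=\psi'^*\psi\,\varphi .$$
It follows that $c=\sum\varphi_jc\varphi_j^*$ for an orthonormal basis of $H_\tau$, so $c$ also commutes with $H_\tau^*$.

For a character $\chi$ of the centre of $D$, define $u_\chi:H_\rho\to H'_\rho$ by
$$\langle\psi',u_\chi\psi\rangle=\chi(\psi'^*\psi).\tag{9}$$
The matrix $(\psi_i'^*\psi_j)$ of two orthonormal bases is unitary, so $u_\chi$ is unitary. It respects arrows and products because
$$\psi'^*(T\psi)=(T^*\psi')^*\psi,\qquad(\psi'\varphi')^*(\psi\varphi)=(\psi'^*\psi)(\varphi'^*\varphi).\tag{10}$$

**2.** Take for $H'$ a second copy of $H$, so that every $u_\chi$ lies in $G$. Let $\psi\in H_\rho$ be a $G$-fixed unit vector, with copy $\psi'\in H'_\rho$. By (9), $\chi(\psi'^*\psi)=1$ for all $\chi$, so $\psi'^*\psi=1$. Applying $m:D\to B$ shows that the projection of $\psi$ onto $\mathcal C(\iota,\rho)$ has norm 1. Therefore
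$$H_\rho^G=\mathcal C(\iota,\rho).$$
If $x:H_\tau\to H_\rho$ is $G$-equivariant, then $t=\sum(x\xi_i)\bar\xi_i$ is fixed and hence is an arrow. By (7), $x=(1\times R^*)(t\times1)$ is an arrow too. So $H$ is fully faithful.

The matrix coefficients of the $H_\rho$ span a unital subalgebra of $C(G)$ that separates points. It is self-adjoint: since $R$ is fixed, the $\bar\xi_i$ transform by the complex conjugates of the matrices for the $\xi_i$. By Stone–Weierstrass it is dense. By Schur orthogonality, every irreducible representation therefore occurs in some $H_\rho$. Since $\mathcal C$ has subobjects and direct sums, every object of $\operatorname{Rep}G$ is equivalent to some $H_\rho$.

**3.** The Haar measures of $G$ and of the subgroup agree on this dense algebra. So they are equal, and have the same support. ∎

Propositions 1 and 3 together prove the Doplicher–Roberts theorem for $\mathcal C$.

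## 6. Proof of the theorem

We use one elementary remark twice. Suppose that elements $x_i$ of a Hilbert extension transform like an orthonormal basis $(\psi_i)$ of an invariant Hilbert space of support 1. Then
$$a=\sum x_i\psi_i^*\in A\qquad\text{and}\qquad x_i=a\psi_i.\tag{11}$$
If the $x_i$ are also an orthonormal basis of a Hilbert space of support 1, then $a$ is unitary.

**Existence.** Take a fibre functor $H$, and put $F=F(A,H)$ and $G=\operatorname{Aut}H$. By Proposition 2(3), $G$ acts faithfully on $F$ and fixes $A$. The action is continuous on generators, hence on $F$.

The elements $a\psi$ span a dense \*-subalgebra, because $\psi a=\rho(a)\psi$ and $\xi_i^*=R^*\bar\xi_i$. Since $H_\rho^G=\mathcal C(\iota,\rho)$, averaging over $G$ agrees with $m$ on these elements, and therefore everywhere. Thus $F^G=A$ and $m$ is faithful. By Propositions 2(1) and 3(2), $(F,G)$ is a Hilbert extension realizing $\mathcal C$, and $\mathcal C\simeq\operatorname{Rep}G$.

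**Canonical endomorphisms.** An invariant Hilbert space of support 1 is equivalent, as a representation, to some $H_\rho$. By (11) it equals $uH_\rho$ for a unitary $u\in A$. Conversely, every $uH_\rho$ is such a space. It implements $\operatorname{Ad}u\circ\rho$.

**Minimality.** Let $x\in A'\cap F$. Then $m(x)\in Z$, so after subtracting it we may assume $m(x)=0$. For $\psi\in H_\rho$, the element $y=m(\psi x)$ satisfies $ya=\rho(a)y$. By admissibility, $y\in\mathcal C(\iota,\rho)Z$. But for every $t\in\mathcal C(\iota,\rho)$,
$$t^*y=\langle t,\psi\rangle\,m(x)=0.$$
Hence $y^*y=0$. So $m(a\psi x)=0$ for all $a$ and $\psi$. By density $m(x^*x)=0$, and $x=0$.

**Uniqueness.** Let $(F',G')$ realize $\mathcal C$ through spaces $H'_\rho$. By (1), they form a fibre functor $H'$. By Peter–Weyl and (11), the elements $a\psi$ with $\psi\in H'_\rho$ span a dense subspace of $F'$. So do their adjoints.

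Let $m'$ be the average over $G'$. On $H'_\rho H_\sigma'^*$ it is the orthogonal projection onto the invariants, which is $E$ by (1). Hence $[\psi,a]\mapsto\psi^*a$ identifies the module $X$ built from $H'$ with the completion of $F'$ for the inner product $m'(x^*y)$.

Left multiplication by $F'$ on this module is faithful, since $m'$ is. It restricts to the given action of $A$, and $\xi^*$ acts as $\ell_\xi$. So $F'=F(A,H')$. The group $G'$ is a closed subgroup of $\operatorname{Aut}H'$, and equals it by Proposition 3(3). Propositions 3(1) and 2(3) now give $(F,G)\cong(F',G')$. This proves (a).

**Proof of (b).** Suppose that (2) holds, and put $H'_\rho=V_\rho H_\rho\subset F$. These are invariant Hilbert spaces of support 1, carrying the same representations and implementing the same endomorphisms as the $H_\rho$. We have
$$(V_\rho\psi)(V_\sigma\varphi)=(V_\rho\times V_\sigma)\psi\varphi.\tag{12}$$
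So the three conditions in (2) give the remaining three conditions in (1) for $\mathcal C'$ and $H'$. Thus $(F,G)$ also realizes $\mathcal C'$, and uniqueness applies.

Conversely, suppose that the extensions are isomorphic. Then one minimal extension $(F,G)$ realizes both categories, through spaces $H_\rho$ and $H'_\rho$. Both spaces implement $\rho$, so
$$H_\rho'^*H_\rho\subset A'\cap F=Z.$$
Fix a character $\chi$ of $Z$, and define unitaries $u_\chi:H_\rho\to H'_\rho$ by (9). They are equivariant because $G$ fixes $Z$. Hence
$$V_\rho=\sum_i(u_\chi\psi_i)\psi_i^*$$
is a unitary of $A$ with $V_\rho H_\rho=H'_\rho$. In particular $V_\rho\in(\rho,\rho)$.

The first two conditions in (2) follow from (1) and (12). The element $V_{\rho\sigma}^*(V_\rho\times V_\sigma)$ is invariant and maps $H_{\rho\sigma}$ to itself, which gives the third.

Finally, if every $\rho$ fixes $Z$ pointwise, then $Z$ is central in $F$. The second identity in (10) then holds, so $u_\chi$ respects products. By (12), $V_{\rho\sigma}=V_\rho\times V_\sigma$. ∎

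## 7. Why the two amendments are necessary

This section is not used in the proof of the theorem. Note that if a DR-category exists, then $\iota\oplus\iota$ provides two isometries in $A$ with complementary ranges.

**Proposition 4.** *Suppose that $A$ contains two isometries with complementary ranges. Let $(F,G)$ be a minimal Hilbert extension. Suppose that every canonical endomorphism $\rho$ is assigned an implementing Hilbert space $K_\rho$ of support 1, with $K_\rho K_\sigma=K_{\rho\sigma}$. Then $Z=\mathbb C1$.*

*Proof.* For $u\in U(A)$, the endomorphism $\operatorname{Ad}u$ is canonical. The space $u^*K_{\operatorname{Ad}u}$ is a Hilbert space in the commutative algebra $A'\cap F=Z$, so it is spanned by a unitary. Hence $K_{\operatorname{Ad}u}=\mathbb C\,u\,h(u)^{-1}$ for a homomorphism $h:U(A)\to U(Z)/\mathbb T$. Since $K_\iota=\mathbb C1$, we have $h(z)=z\mathbb T$ for $z\in U(Z)$.

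Using the isometries, write $1=p_1+p_2+p_3$, where each projection $p_i$ and each $1-p_i$ is Murray–von Neumann equivalent to 1. Then $p_1,p_2,p_3$ and $p_1+p_2$ are unitarily conjugate. So $h$ takes a single value $k$ on the four corresponding unitaries $zp+1-p$. Multiplicativity gives $k^2=k$, and hence $h(z)=k^3=1$. Thus every central unitary $z$ is a scalar. ∎

**Example 5.** *In (b), one cannot always arrange $V_{\rho\sigma}=V_\rho\times V_\sigma$.*

Let $\Gamma=(\mathbb Z/2)^2$ act on the simple algebra $A_1=\mathcal O_2\otimes\bigotimes_{\mathbb N}M_2$, trivially on the Cuntz algebra $\mathcal O_2$ and by conjugation with the Pauli matrices on each $M_2$. Put $A=A_1\otimes\mathbb C^2$ and $z=1\otimes(1,-1)$. Extend the action to $A$ by $\alpha_g(z)=(-1)^{g_2}z$.

For $g\ne h$, an element of $(\alpha_g,\alpha_h)$ anticommutes with a fixed Pauli matrix in every factor $M_2$. It also commutes with these asymptotically, so it is zero.

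Let $\mathcal T$ consist of the finite sums $\rho=\sum_iw_i\alpha_{g^{(i)}}(\cdot)w_i^*$, where the $w_i\in A_1$ are isometries with $\sum w_iw_i^*=1$. Put $\mathcal C(\rho,\sigma)=(\rho,\sigma)\cap A_1$. This space is spanned by the elements $w'_jw_i^*$ joining summands with the same label in $\Gamma$. It follows that $(\rho,\sigma)=\mathcal C(\rho,\sigma)\rho(Z)$. Direct sums and subobjects exist because $\mathcal O_2\subset A_1$.

Let $F=A\rtimes\Gamma$, with canonical unitaries $u_g$ and the dual action of $G=\hat\Gamma$. Put
$$H_\rho=\sum_g\mathcal C(\alpha_g,\rho)\,u_g,\qquad H'_\rho=\sum_g\mathcal C(\alpha_g,\rho)\,u_gz^{g_1}.$$
The unitaries $u_gz^{g_1}$ multiply as in $\Gamma$, up to sign. So both families satisfy the first three conditions in (1). Their flips define symmetries $\varepsilon$ and $\varepsilon'$ on $\mathcal C$. In each case $\bar\rho=\rho$ and $R=\sum\psi_i^2$ give conjugates, where $(\psi_i)$ is an orthonormal basis of $G$-eigenvectors. Thus the single extension $(F,G)$ realizes both admissible DR-categories $(\mathcal C,\varepsilon)$ and $(\mathcal C,\varepsilon')$.

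Take $\rho=\alpha_{(1,0)}$ and $\sigma=\alpha_{(0,1)}$. Then $\rho\sigma=\sigma\rho$, while $\varepsilon(\rho,\sigma)=1$ and $\varepsilon'(\rho,\sigma)=-1$. A strictly multiplicative $V$ satisfying (2) would give $-1=V_{\sigma\rho}V_{\rho\sigma}^*=1$, a contradiction.
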